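\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\der}{\partial}
\newcommand{\Bx}{\mathrm{Box}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}

\begin{document}

\title[Measure of curves and submanifolds]
{Measure of curves and submanifolds in Carnot-Carath\'eodory spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an area formula for the Hausdorff and the spherical measure of every
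rectifiable curve in a graded group. We extend it to Carnot-Carath\'eodory spaces
that need not be equiregular and to submanifolds of any dimension, and we find
the exact smoothness that it requires.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Gromov expressed the Hausdorff dimension of a submanifold of a Carnot-Carath\'eodory
space through the position of its tangent spaces, \cite[0.6.B]{Gr}. A finer problem
is to write the corresponding measure as an integral. In stratified groups, Magnani
and Vittone \cite{MV} reduced this problem to two steps: a blow-up at the points of
maximum degree, and the negligibility of all other points. Korte and Magnani \cite{KM}
carried out both steps for embedded $C^1$ curves in any graded group. Here we extend
their theorem to curves that are only rectifiable, to spaces with arbitrary singular
sets, and to higher dimension.

Throughout, $(M,d)$ is an $m$-dimensional space of one of the following two kinds.
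It comes with a finite family $\cV$ of smooth vector fields, each having a degree
between $1$ and $s$, where $s\ge2$.
\begin{itemize}
\item[(G)] $M$ is a graded group of step $s$, $d$ is a continuous homogeneous distance,
and $\cV$ is a graded basis of the Lie algebra.
\item[(C)] $M$ is a connected manifold and $d$ is the Carnot-Carath\'eodory distance of
smooth vector fields $X_1,\dots,X_l$. The family $\cV$ consists of their commutators
of length at most $s$, the degree is the length, and $\cV$ spans every tangent space.
\end{itemize}
Let $\cD^j_x\subset T_xM$ be spanned by the fields of $\cV$ of degree at most $j$.
The space is \emph{equiregular} if the dimensions of the $\cD^j_x$ do not depend on $x$.
We do not assume this.

\begin{Def}[Admissible curves]
An absolutely continuous curve $\gamma:[0,1]\to M$ is \emph{$q$-admissible} if, almost everywhere,
\[
\dot\gamma=\sum_{V\in\cV,\ \deg V\le q}u_V\,V(\gamma)\qquad\text{with } u_V\in L^1(0,1).
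\]
\end{Def}

Absolute continuity is meant in local coordinates. In a graded group, or in any
equiregular space, admissibility only says that $\dot\gamma\in\cD^q$ almost everywhere.

Our formulas involve the distance $\hat d_x$ of the tangent cone at $x$, the component
$\pi_q$ of degree $q$, and the metric factors $\theta_\cH,\theta_\cS$ of the Hausdorff
and spherical measures. These are defined in Section~\ref{sec:def}. In a graded group
$\hat d_x=d$, and $\pi_q$ is left translation to the origin followed by projection onto the $q$-th layer.

\begin{The}[Curves]\label{thm:curves}
Let $\gamma$ be $q$-admissible. For every Borel set $A\subset[0,1]$ we have
\begin{align}
\int_M\#\big(A\cap\gamma^{-1}(y)\big)\,d\cH^q(y)
&=\int_A\hat d_{\gamma(t)}\big(0,\pi_q\dot\gamma(t)\big)^q\,dt,\label{eq:curveH}\\
\int_M\#\big(A\cap\gamma^{-1}(y)\big)\,d\cS^q(y)
&=\int_A\frac{|\pi_q\dot\gamma(t)|}{\theta_\cS(\pi_q\dot\gamma(t))}\,dt.\label{eq:curveS}
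\end{align}
In particular, the set of times at which $\dot\gamma$ does not exist or belongs to
$\cD^{q-1}$ has $\cH^q$-negligible image.
\end{The}

For embedded $C^1$ curves in graded groups, the last assertion is the negligibility
theorem of \cite{KM}, and \eqref{eq:curveS} is the area formula of \cite{KM} in the form
given by Magnani \cite{M3}, where the metric factor is computed over all unit balls
containing the origin. Ghezzi and Jean \cite{GJ1} obtained \eqref{eq:curveH} for injective
$C^1$ curves along which the dimensions of the $\cD^j$ are constant.
In a graded group we have $d(0,\pi_q\dot\gamma)^q\le C|\dot\gamma|$, so a parametrization by
Euclidean arc length gives the following consequence.

\begin{Cor}
The image of a nonconstant curve of finite Euclidean length in a graded group has positive
and finite $\cH^q$ measure, where $q$ is the least integer such that its arc length
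parametrization is almost everywhere tangent to $\cD^q$.
\end{Cor}

Without equiregularity, tangency to $\cD^q$ no longer implies admissibility, and smoothness
has to make up for it. We study this in every dimension. Let $\Sigma$ be an embedded
$n$-dimensional $C^1$ submanifold. Its \emph{weights} at $x$ are the integers
$1\le v_1\le\dots\le v_n\le s$ such that
\[
\dim(T_x\Sigma\cap\cD^j_x)=\#\{a:v_a\le j\}\qquad\text{for all } j.
\]
Their sum is the \emph{pointwise degree} $d_\Sigma(x)$. We write $\Sigma_v$ for the Borel set
of points with weights $v=(v_1,\dots,v_n)$. An auxiliary Riemannian metric gives the volume
measure $\sigma$ of $\Sigma$ and, up to sign, its unit tangent $n$-vector $\tau_\Sigma$.

\begin{Def}[Smoothness]
Let $\kappa>1$. We say that $\Sigma$ has \emph{smoothness $\kappa$} if it is locally
parametrized by $C^1$ embeddings of the following class. If $\kappa$ is not an integer, the
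class is $C^{k,\alpha}$ with $k+\alpha=\kappa$ and $0<\alpha<1$. If $\kappa$ is an integer, it
is $W^{\kappa,p}$ for some $p\in[1,\infty)$ with $(\kappa-1)p>n$; this includes $C^{\kappa-1,1}$.
\end{Def}

\begin{The}[Submanifolds]\label{thm:sub}
Let $\Sigma$ have smoothness $\kappa$, fix weights $v$ and set
\[
N=\sum_{a=1}^n v_a,\qquad N_\kappa=\sum_{a=1}^n\max\Big\{v_a,\frac s\kappa\Big\}.
\]
\begin{enumerate}
\item[(i)] If $\kappa\ge s/v_1$, then for $\Psi=\cH$ and $\Psi=\cS$ and every Borel set $B\subset\Sigma_v$,
\begin{equation}\label{eq:area}
\Psi^N(B)=\int_B\frac{|\pi_N\tau_\Sigma(x)|}{\theta_\Psi(\pi_N\tau_\Sigma(x))}\,d\sigma(x).
\end{equation}
\item[(ii)] If $\kappa<s/v_1$, then $\cH^{N_\kappa}(\Sigma_v)=0$.
\end{enumerate}
\end{The}

Both the threshold $s/v_1$ and the exponent $N_\kappa$ are optimal for every choice of the data.

\begin{The}[Sharpness]\label{thm:sharp}
For all $s\ge2$, $\kappa>1$ and $1\le v_1\le\dots\le v_n\le s$, there are polynomial vector fields
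of step $s$ on $\R^{4n}$ and a connected submanifold $\Sigma$ of smoothness $\kappa$ such that
$\Sigma=\Sigma_v$ and $\dim_H\Sigma=N_\kappa$.
\end{The}

For instance, a $C^1$ curve that is everywhere tangent to $\cD^1$ can have any Hausdorff dimension in $[1,s)$.
So the theorem of \cite{KM} does not carry over to general Carnot-Carath\'eodory spaces as it stands, and
admissibility cannot be replaced by tangency in Theorem~\ref{thm:curves}.

\begin{Cor}\label{cor:main}
Let $\Sigma$ be an $n$-dimensional submanifold of smoothness $\kappa$ and let $N$ be any positive integer.
\begin{enumerate}
\item[(a)] If $\kappa\ge ns/(n+1)$, then $\cH^N(\{d_\Sigma<N\})=0$.
\item[(b)] If $\kappa\ge s$, then \eqref{eq:area} holds for all Borel sets $B\subset\{d_\Sigma\le N\}$.
\end{enumerate}
In the class of all spaces of step $s$, neither statement holds for any $\kappa>1$ below the stated bound.
\end{Cor}

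When $N$ is the maximum of $d_\Sigma$, statement (a) is the negligibility condition of \cite{MV,KM}.
In groups it was established for $C^1$ transversal submanifolds \cite{MTV}, for $C^{1,1}$ submanifolds
in step two \cite{M1}, and in the Engel group \cite{LM}. For the resulting area formulas see \cite{M3}
and the recent paper \cite{CEM}. Hypersurfaces of equiregular manifolds are treated in \cite{DM}.
Without equiregularity, the closest work is that of Ghezzi and Jean \cite{GJ2}, on smooth submanifolds
along which both the weights and the dimensions of the $\cD^j$ are constant. In our results these numbers
may change along arbitrarily irregular sets.

The proof of Theorem~\ref{thm:sub} has two parts. The first is a blow-up at $\sigma$-almost every point.
The second, which is the main one, shows that $\sigma$-null sets carry no Hausdorff measure. For this
we thicken the submanifold by small anisotropic boxes and estimate the volume of the result by Yomdin's
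quantitative Sard argument \cite{Yo,YC}. Our examples adapt Whitney's functions with large sets of critical values \cite{Wh}.

For $n\ge2$ we do not compute $\cH^N$ on the set $\{d_\Sigma>N\}$. For curves we can do this too,
and we obtain the Hausdorff measures of all real dimensions. Below, $\cH^\beta_\R$ and $\dim_\R$
refer to the Euclidean distance on the line.

\begin{The}\label{thm:frac}
Let $\gamma$ be a $C^s$ embedding of an open interval in $M$, and let $A_q$ be the set of times at which
$\dot\gamma\in\cD^q\setminus\cD^{q-1}$. For every $\beta>0$ and every Borel set $A$ of times,
\[
\cH^\beta(\gamma(A))=\sum_{q=1}^s\int_{A\cap A_q}
\hat d_{\gamma(t)}\big(0,\pi_q\dot\gamma(t)\big)^\beta\,d\cH^{\beta/q}_\R(t).
\]
Consequently $\dim_H\gamma(A)=\max_q\,q\dim_\R(A\cap A_q)$.
\end{The}

Thus, while rectifiable curves in graded groups have integer dimension, every real number in $[1,s]$ is the
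dimension of a $C^\infty$ curve in a space of step $s$, see Section~\ref{sec:ex}.

\section{Notation and standard facts}\label{sec:def}

We denote by $D_{x,r}$ the closed ball of center $x$ and radius $r$. The measure $\cH^\beta$ is built with
the gauge $(\diam S)^\beta$, and $\cS^\beta$ with closed balls and the gauge $r^\beta$. Hence
$\cS^\beta\le\cH^\beta\le2^\beta\cS^\beta$. We set $\cD^0_x=\{0\}$ and $\Bx=[-1,1]^m$.

\subsection{Exponential coordinates and tangent cones}

The \emph{strata} of $M$ are the level sets of $x\mapsto(\dim\cD^1_x,\dots,\dim\cD^s_x)$. They form a finite
Borel partition. A frame $Y_1,\dots,Y_m\in\cV$ with degrees $w_1\le\dots\le w_m$ is \emph{adapted at $x$} if
$\{Y_i(x):w_i\le j\}$ is a basis of $\cD^j_x$ for each $j$. It is then adapted at all nearby points of the same stratum. We set
\[
\delta_rz=(r^{w_1}z_1,\dots,r^{w_m}z_m),\qquad
E_x(z)=\exp\Big(\sum_iz_iY_i\Big)(x),\qquad E_{x,r}=E_x\circ\delta_r.
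\]
For $V\in\cV$, let $V^r$ be the pull-back of $r^{\deg V}V$ by $E_{x,r}$. We use two known facts, valid at every point $x$ as $r\to0^+$:
\begin{gather}
V^r\longrightarrow\hat V\quad\text{in } C^\infty_{\rm loc}(\R^m),\label{eq:T1}\\
r^{-1}d(E_{x,r}z,E_{x,r}z')\longrightarrow\hat d_x(z,z')\quad\text{locally uniformly}.\label{eq:T2}
\end{gather}
Here $\hat d_x$ is a continuous distance on $\R^m$, homogeneous under $\delta_r$. In case (G) both facts are immediate,
since $E_x(z)=x\cdot z$. In case (C) the coordinates $E_x^{-1}$ are privileged, \cite[Lemma B.2]{Je}, see also \cite{MPV}.
Then \eqref{eq:T1} and \eqref{eq:T2} are the theorems on the nilpotent approximation, \cite{Be}, \cite[Chapter 10]{ABB}.
No uniformity in $x$ will be needed.

From \eqref{eq:T2} we get a constant $C$, depending on $x$, such that
\begin{equation}\label{eq:ballbox}
E_{x,r}(\Bx)\subset D_{x,Cr}\quad\text{and}\quad D_{x,r}\subset E_{x,Cr}(\Bx)\quad\text{for small } r.
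\end{equation}
By the definition of $E_x$, the line $t\mapsto tz$ is an integral curve of $\sum_iz_iY_i^r$. In the limit,
\begin{equation}\label{eq:radial}
\sum_iz_i\hat Y_i(tz)=z\qquad\text{for all } z\in\R^m,\ t\in\R.
\end{equation}

\subsection{Projections and metric factors}

Fix a frame adapted at $x$ and expand an $n$-vector $\tau$ at $x$ in the basis $Y_{i_1}\wedge\dots\wedge Y_{i_n}$.
We obtain $\pi_N\tau\in\Lambda^n\R^m$ by keeping the terms with $w_{i_1}+\dots+w_{i_n}=N$ and replacing each $Y_i$ by the standard vector $e_i$.

\begin{Def}[Metric factors]
Let $\omega\in\Lambda^n\R^m$ be simple and nonzero, let $W$ be the subspace it spans, and let $\cL_W$ be the Lebesgue measure of $W$.
Then $\theta_\cH(\omega)$ is the supremum of $\cL_W(K)$ over compact sets $K\ni0$ of $\hat d_x$-diameter at most $1$, and
$\theta_\cS(\omega)$ is the supremum over closed unit $\hat d_x$-balls $K\ni0$. For $\omega=0$ we set $|\omega|/\theta_\Psi(\omega)=0$.
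\end{Def}

Both factors are positive and finite. Our proofs identify the integrands of the Introduction, outside null sets, with Borel
functions defined by the distance alone. So they are measurable, and the choice of the adapted frame at each point is immaterial.

Now let $x\in\Sigma_v$. As in \cite{MV}, Gaussian elimination starting from the last coordinate gives indices $i_1<\dots<i_n$,
with $w_{i_a}=v_a$, such that $T_x\Sigma$ projects isomorphically onto the span of the $Y_{i_a}(x)$. For $y\in\Sigma$ near $x$,
the space $T_y\Sigma$ therefore has a unique basis
\begin{equation}\label{eq:basis}
Z_a(y)=\sum_{i=1}^mc_a^i(y)\,Y_i(y),\qquad c_a^{i_b}=\delta_{ab},\qquad a,b=1,\dots,n.
\end{equation}
Suppose that $y$ belongs to $\Sigma_v$ and to the stratum of $x$. Then $T_y\Sigma\cap\cD^j_y$ is contained in the span of
$\{Z_a(y):v_a\le j\}$ and has the same dimension. So the two spaces coincide, and at such points
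\begin{equation}\label{eq:vanish}
c_a^i(y)=0\qquad\text{whenever } w_i>v_a.
\end{equation}
Define the linear map $L:\R^n\to\R^m$ by $Le_a=\sum_{w_i=v_a}c^i_a(x)e_i$. With $N=d_\Sigma(x)$, we get
\begin{equation}\label{eq:tau}
\pi_N\tau_\Sigma(x)=\pm\frac{Le_1\wedge\dots\wedge Le_n}{|Z_1(x)\wedge\dots\wedge Z_n(x)|},
\end{equation}
while $\pi_{N'}\tau_\Sigma(x)=0$ for $N'>N$.

\subsection{Some tools from Geometric Measure Theory}

A \emph{test set} for $\cH$ is a closed set $S$, with size $\zeta(S)=\diam S>0$. A test set for $\cS$ is a closed ball,
whose size is its radius. For a finite Borel measure $\mu$ without atoms, the \emph{Federer density} is
\[
\Theta^\beta_\Psi(x)=\lim_{\delta\to0^+}\sup\big\{\mu(S)/\zeta(S)^\beta:\ S\ni x\text{ a test set for }\Psi,\ \zeta(S)<\delta\big\}.
\]
The next lemma is the measure-theoretic area formula of \cite{M2}, based on \cite[2.10.17--18]{Fe}. We recall the proof for our normalization.

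\begin{Lem}\label{lem:diff}
Let $B$ be a Borel set. If $\Theta^\beta_\Psi=\infty$ on $B$, then $\Psi^\beta(B)=0$.
If $0<\Theta^\beta_\Psi<\infty$ on $B$, then $\Psi^\beta(B)=\int_B(\Theta^\beta_\Psi)^{-1}d\mu$.
\end{Lem}

\begin{proof}
Test sets can be slightly enlarged, so the supremum above is lower semicontinuous in $x$ and $\Theta^\beta_\Psi$ is Borel.
If $\Theta^\beta_\Psi<t$ on $B$, the definition of $\Psi^\beta$ gives $\mu(B)\le t\Psi^\beta(B)$.

Suppose that $\Theta^\beta_\Psi>t$ on $B$, and let $O\supset B$ be open. The test sets $S\subset O$ with $\zeta(S)<\delta$ and
$\mu(S)>t\zeta(S)^\beta$ cover $B$ finely. Vitali's argument selects disjoint sets $S_i$ among them such that, for each $k$,
the set $B$ is covered by $S_1,\dots,S_k$ and by balls of radii $6\zeta(S_i)$, $i>k$. Since $\sum_i\zeta(S_i)^\beta\le\mu(O)/t$,
letting $k\to\infty$, $\delta\to0$ and $\mu(O)\to\mu(B)$ gives $t\Psi^\beta(B)\le\mu(B)$. Both claims follow from these two inequalities.
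\end{proof}

\begin{Lem}\label{lem:dens}
Let $\omega\neq0$ be a simple $n$-vector spanning $W$. Suppose that the measures $\mu_r=r^{-N}(E_{x,r}^{-1})_\#\mu$ converge to
$\hat\mu=|\omega|^{-1}\cL_W$ against compactly supported continuous functions. Then $\Theta^N_\Psi(x)=\theta_\Psi(\omega)/|\omega|$.
\end{Lem}

\begin{proof}
Take test sets $S_k\ni x$ of sizes $r_k\to0$. By \eqref{eq:ballbox}, a subsequence of $K_k=E_{x,r_k}^{-1}(S_k)$ converges in the
Hausdorff distance to a compact set $K\ni0$. By \eqref{eq:T2}, $K$ has $\hat d_x$-diameter at most $1$ if $\Psi=\cH$, and lies in a
closed unit $\hat d_x$-ball if $\Psi=\cS$. As $\limsup_k\mu_{r_k}(K_k)\le\hat\mu(K)$, we get one inequality.

Conversely, let $K$ be a competitor in the definition of $\theta_\Psi(\omega)$, and let $K'$ be its closed $\eta$-neighbourhood for $\hat d_x$.
For small $r$ the set $E_{x,r}(K')$ lies in a test set of size at most $(1+3\eta)r$, and $\liminf_r\mu_r(K')\ge\hat\mu(K)$. Let $\eta\to0$.
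\end{proof}

The following decomposition is the snowflaked form of an argument of Kirchheim \cite{Ki}; compare \cite{GJ1}.

\begin{Lem}\label{lem:snow}
Let $\gamma$ be a continuous curve in $M$, and let $A$ be a Borel set on which the limit
$\lambda(t)=\lim_{h\to0^+}h^{-1/q}d(\gamma(t),\gamma(t+h))$ exists and is finite.
If $\lambda=0$ on $A$, then $\cH^q(\gamma(A))=0$. If $\lambda>0$ on $A$, then $A$ has a countable Borel partition into sets on each of which
$d(\gamma(t),\gamma(t'))$ is comparable to $|t-t'|^{1/q}$, and for all $\beta>0$
\[
\int_M\#\big(A\cap\gamma^{-1}(y)\big)\,d\cH^\beta(y)=\int_A\lambda^\beta\,d\cH_\R^{\beta/q}.
\]
\end{Lem}

\begin{proof}
Let $\lambda>0$ on $A$ and fix $\ep>0$. Split $A$ according to the approximate value of $\lambda$ and to the range of $h$ in which the quotient
is close to its limit, and then into sets of small diameter. We obtain Borel sets $A^k$ and numbers $\lambda_k>0$ such that
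\[
\frac{\lambda(t)}{\lambda_k},\quad\frac{d(\gamma(t),\gamma(t'))}{\lambda_k|t-t'|^{1/q}}\ \in\ [e^{-\ep},e^{\ep}]
\qquad\text{for } t\ne t'\text{ in } A^k.
\]
So $\cH^\beta(\gamma(A^k))$ agrees with $\int_{A^k}\lambda^\beta d\cH^{\beta/q}_\R$ up to a factor $e^{2\beta\ep}$. Sum over $k$ and let $\ep\to0$.
If $\lambda=0$, we may assume that $A$ is bounded. The same splitting gives $d(\gamma(t),\gamma(t'))\le\ep|t-t'|^{1/q}$ on each piece,
hence $\cH^q(\gamma(A))\le\ep^q\cL^1(A)$.
\end{proof}

Finally, we need a version of Yomdin's quantitative Sard theorem, \cite{Yo,YC}.

\begin{Lem}\label{lem:sard}
Let $F:[-1,1]^k\to\R^m$ be $C^1$, and suppose that $|F-P|+\|dF-dP\|\le\ep$ for a polynomial map $P$ of degree at most $\nu$.
If $\det(dF\,dF^{t}+\ep^2\Id)\le J^2$ on a set $S$, then $\cL^m(F(S))\le C(k,m,\nu)\,J$.
\end{Lem}

\begin{proof}
Set $\Phi(\xi,e)=P(\xi)+\ep e$ on $[-1,1]^{k+m}$. As quadratic forms,
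$d\Phi\,d\Phi^t=dP\,dP^t+\ep^2\Id\le3(dF\,dF^t+\ep^2\Id)$. Hence $F(S)\subset\Phi(\Omega)$, where
\[
\Omega=\big\{(\xi,e)\in[-1,1]^{k+m}:\ \det(d\Phi\,d\Phi^t)\le3^mJ^2\big\}.
\]
Let $\Omega'$ consist of the lexicographically smallest points of the nonempty compact fibres $\Omega\cap\Phi^{-1}(y)$.
By the Tarski-Seidenberg theorem, $\Omega'$ is semialgebraic, with complexity bounded in terms of $k,m,\nu$. Its dimension is at most $m$,
because $\Phi$ is injective on it. By the Cauchy-Crofton formula, such a subset of the cube has $m$-dimensional Euclidean measure at most
$C(k,m,\nu)$, see \cite{YC}. The Jacobian of $\Phi$ along $\Omega'$ is at most $3^{m/2}J$ and $\Phi(\Omega')=\Phi(\Omega)$,
so the Euclidean area formula concludes the proof.
\end{proof}

\section{Blow-ups and negligible sets}

We begin with curves.

\begin{Pro}\label{pro:curve}
Let $\gamma$ be $q$-admissible with bounded coefficients $u_V$. For $t\in(0,1)$ and $x=\gamma(t)$, set
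$\gamma_r(h)=E_{x,r}^{-1}(\gamma(t+r^qh))$.
\begin{enumerate}
\item[(i)] For every $t$ we have $d(\gamma(t),\gamma(t+h))=O(|h|^{1/q})$ as $h\to0$.
\item[(ii)] For almost every $t$ we have $\gamma_r(h)\to h\,\pi_q\dot\gamma(t)$ as $r\to0^+$, locally uniformly in $h\in\R$.
\end{enumerate}
\end{Pro}

\begin{proof}
The rescaled curve solves
\[
\dot\gamma_r(h)=\sum_{\deg V\le q}r^{q-\deg V}u_V(t+r^qh)\,V^r(\gamma_r(h)),\qquad\gamma_r(0)=0.
\]
By \eqref{eq:T1}, the right-hand side is bounded uniformly in small $r$ as long as $\gamma_r\in\Bx$. So there is $h_0>0$ such that, on $[-h_0,h_0]$,
the curves $\gamma_r$ stay in $\Bx$ and are uniformly Lipschitz. With \eqref{eq:ballbox} this gives (i).

Let $A$ be the set of times at which $\gamma$ lies in the stratum of $x$. Almost every $t$ is a density point of the corresponding set $A$ and a
Lebesgue point of $\dot\gamma$. Fix such a $t$, write $\dot\gamma=\sum_i\lambda_iY_i(\gamma)$ near $t$, and set $b=\pi_q\dot\gamma(t)$.
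The $\lambda_i$ are bounded and have a Lebesgue point at $t$. Since the frame remains adapted along the stratum, $\lambda_i=0$ almost everywhere
on $A$ near $t$ if $w_i>q$. For almost every $h$ with $t+r^qh\in A$ we thus have
\[
\dot\gamma_r(h)=\sum_{w_i\le q}r^{q-w_i}\lambda_i(t+r^qh)\,Y_i^r(\gamma_r(h)).
\]
The other $h\in[-h_0,h_0]$ form a set of measure $o(1)$, on which $\dot\gamma_r$ is bounded. Therefore
\[
\gamma_r(h)=\int_0^h\sum_ib_i\hat Y_i(\gamma_r(h'))\,dh'+o(1)
\]
uniformly on $[-h_0,h_0]$. By \eqref{eq:radial}, $h\mapsto hb$ solves this equation without error. Gronwall's lemma gives (ii) on $[-h_0,h_0]$,
and the identity $\gamma_r(\rho^qh)=\delta_\rho\gamma_{\rho r}(h)$ extends it to all compact sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
The change of time $t\mapsto t+\int_0^t\sum_V|u_V|$ is absolutely continuous with Lipschitz inverse. It makes the coefficients bounded, and it
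preserves both formulas, because their integrands are positively homogeneous of degree one in $\dot\gamma$. So we may apply Proposition~\ref{pro:curve}.

By (i), $[0,1]$ is a countable union of sets on which $\gamma$ is $1/q$-H\"older. Hence null sets of times have $\cH^q$-negligible image and can be discarded.
At the times where (ii) holds, \eqref{eq:T2} gives
\[
\lim_{h\to0^+}h^{-1/q}d(\gamma(t),\gamma(t+h))=\hat d_{\gamma(t)}(0,\pi_q\dot\gamma(t)).
\]
Lemma~\ref{lem:snow} now yields \eqref{eq:curveH} and the last assertion of the theorem.

It remains to prove \eqref{eq:curveS} for subsets of a piece $A^k$ of the partition of Lemma~\ref{lem:snow}. Let $\mu$ be the image under $\gamma$ of the
Lebesgue measure on $A^k$. Let $t\in A^k$ be a density point at which (ii) holds, and set $x=\gamma(t)$ and $b=\pi_q\dot\gamma(t)\ne0$.
For $\varphi\in C_c(\R^m)$,
\[
r^{-q}\int\varphi\circ E_{x,r}^{-1}\,d\mu=\int\varphi(\gamma_r(h))\,\mathbf 1_{A^k}(t+r^qh)\,dh\longrightarrow\int\varphi(hb)\,dh.
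\]
Indeed, only a bounded set of $h$ contributes, because $d(\gamma(t),\gamma(t'))\ge c|t-t'|^{1/q}$ on $A^k$.
Lemma~\ref{lem:dens} gives $\Theta^q_\cS(x)=\theta_\cS(b)/|b|$, and Lemma~\ref{lem:diff} gives \eqref{eq:curveS}.
\end{proof}

We turn to submanifolds. A point $x\in\Sigma_v$ is \emph{$\kappa$-flat} if the coefficients in \eqref{eq:basis} satisfy
\[
c_a^i(y)=o(|y-x|^{\kappa-1})\quad\text{as } y\to x\text{ in }\Sigma,\qquad\text{whenever } w_i>v_a.
\]
Here $|y-x|$ is computed in any smooth chart.

\begin{Pro}\label{pro:flat}
If $\Sigma$ has smoothness $\kappa$, then $\sigma$-almost every point is $\kappa$-flat, for every choice of the adapted frame and of the indices $i_a$.
\end{Pro}

\begin{proof}
There are finitely many strata, weights, frames and indices, so we may fix them. Let $f$ be a local parametrization. The function $\psi=c_a^i\circ f$ is a
smooth function of $(f,df)$. It is therefore locally of class $C^{k-1,\alpha}$ or $W^{\kappa-1,p}$. By \eqref{eq:vanish}, it suffices to show that
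$\psi(u')=o(|u'-u|^{\kappa-1})$ at almost every zero $u$ of $\psi$.

Let $u$ be a density point of $\{\psi=0\}$ and, in the Sobolev case, a Lebesgue point of $|\nabla^{\kappa-1}\psi|^p$. On the unit ball consider
$\psi_\ell(\xi)=\ell^{1-\kappa}\psi(u+\ell\xi)$. Its highest order seminorm stays bounded as $\ell\to0$. By Taylor's formula, or by the Poincar\'e
inequality and the Sobolev embedding, $\psi_\ell=P_\ell+R_\ell$, where the $P_\ell$ are polynomials of bounded degree and the $R_\ell$ are bounded and
equicontinuous. For small $\ell$, $\psi_\ell$ vanishes on at least half of the ball. So the $P_\ell$ are bounded there, and hence on the whole ball by the
Remez inequality. Thus the $\psi_\ell$ are equicontinuous. They vanish on sets of asymptotically full measure, so they tend to zero uniformly.
\end{proof}

Fix $x\in\Sigma_v$ and set $\Pi z=(z_{i_1},\dots,z_{i_n})$. Near $x$, the submanifold is parametrized by $E_x\circ\Gamma$, where $\Gamma$ is $C^1$,
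$\Gamma(0)=0$ and $\Pi\Gamma(\xi)=\xi$. On $\R^n$ we use the dilations $\delta_r\xi=(r^{v_a}\xi_a)_a$, and we define
\[
\Gamma_r=\delta_{1/r}\circ\Gamma\circ\delta_r.
\]
Notice that $\Pi\Gamma_r=\Pi L=\Id$, and that $L$ commutes with dilations.

\begin{Pro}\label{pro:blow}
If $x$ is $\kappa$-flat, then for every $R>0$
\[
\lim_{r\to0^+}\sup\big\{|\Gamma_r(\xi)-L\xi|:\ |\xi|\le R,\ |\delta_r\xi|\le Rr^{s/\kappa}\big\}=0.
\]
\end{Pro}

\begin{proof}
Define the $m\times n$ matrix $\sZ(z)$ by $\sZ(z)\xi=\sum_i(L\xi)_i\hat Y_i(z)$. Since $\sZ(0)=L$, there is $\eta>0$ such that $\Pi\sZ(z)$ is invertible for
$|z|\le2\eta$. There we set $\sA=\sZ(\Pi\sZ)^{-1}$. By \eqref{eq:radial} we have $\sZ(tL\xi)\xi=L\xi$, hence $\Pi\sZ(tL\xi)\xi=\xi$, and
\begin{equation}\label{eq:line}
\sA(tL\xi)\,\xi=L\xi\qquad\text{for } |L\xi|\le\eta,\ 0\le t\le1.
\end{equation}
As $\Gamma_r(\xi)=\delta_\rho\Gamma_{\rho r}(\delta_{1/\rho}\xi)$ for any fixed large $\rho$, it suffices to consider $\xi$ with $|L\xi|\le\eta$ and
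$|\delta_r\xi|\le Rr^{s/\kappa}$. All the estimates below are uniform in such $\xi$ and in $t\in[0,1]$.

Set $z(t)=\Gamma_r(t\xi)$ and $y(t)=E_{x,r}(z(t))=E_x\Gamma(t\delta_r\xi)$. Then $\dot y=\sum_a\mu_aZ_a(y)$, where
\[
|\mu(t)|+|y(t)-x|\le C|\delta_r\xi|\le CRr^{s/\kappa}.
\]
In the rescaled coordinates,
\[
\dot z=\sum_{a,i}r^{-w_i}\mu_a\,c_a^i(y)\,Y_i^r(z).
\]
If $w_i>v_a$, flatness gives $\mu_ac_a^i(y)=o(r^s)$, so the corresponding coefficient is $o(1)$. For the other terms we set $\lambda_a=r^{-v_a}\mu_a$
and use \eqref{eq:T1} and the continuity of $c_a^i$. As long as $|z|\le2\eta$, we find
\[
\dot z=\big(\sZ(z)+o(1)\big)\lambda+o(1).
\]
Since $\Pi\dot z=\xi$, it follows that $\lambda=(\Pi\sZ(z))^{-1}\xi+o(1)$, and so $\dot z=\sA(z)\xi+o(1)$. By \eqref{eq:line} and Gronwall's lemma,
$z(t)-tL\xi=o(1)$. In particular $|z|$ never reaches $2\eta$ when $r$ is small, and $t=1$ gives the claim.
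\end{proof}

The next proposition handles the points at which no blow-up is available.

\begin{Pro}\label{pro:null}
If $\Sigma$ has smoothness $\kappa$, then every $\sigma$-null subset of $\Sigma_v$ is $\cS^{N_\kappa}$-null.
\end{Pro}

\begin{proof}
We work in a chart of $M$ around a point $x_0$, with a frame adapted at $x_0$, and we set $Q=\sum_iw_i$ and $E(z,y)=E_y(z)$.
After shrinking the chart, $E$ has bounded derivatives of the orders used below. Moreover, for $y$ near $x_0$, the maps $E_y$ are injective on a fixed
neighbourhood of $0$, where $\der_zE$ has bounded inverse. Let $f:U\to\Sigma$ be a local parametrization with bounded differential and values near $x_0$.
By countable subadditivity, it suffices to prove $\cS^{N_\kappa}(f(A))=0$ for a null set $A\subset U$ such that $f(A)$ lies in $\Sigma_v$ and in the stratum of $x_0$.

\smallskip
\emph{Step 1: an estimate at each point.}
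Let $u\in A$, $y=f(u)$, $z\in\Bx$ and $T=dE_{y,r}(z)=\der_zE(\delta_rz,y)\,\delta_r$. Then
\begin{equation}\label{eq:detT}
C^{-1}r^Q\le|\det T|\le Cr^Q,\qquad\|T^{-1}\|\le Cr^{-s}.
\end{equation}
Let $\phi$ be the time one flow of $\sum_iz_iY_i^r$, where the fields are rescaled at $y$. For $z'$ near $0$ we have
$E(\delta_rz,E_{y,r}(z'))=E_{y,r}(\phi(z'))$, and $\phi(0)=z$. Differentiating at $z'=0$ gives
\[
T^{-1}\,\der_yE(\delta_rz,y)\,dE_{y,r}(0)=d\phi(0).
\]
The trajectory of $0$ is a segment in $\Bx$, and the frame is adapted at $y$. So by \eqref{eq:T1} and Gronwall's lemma, $d\phi(0)$ is bounded uniformly
in $z\in\Bx$ and in small $r$.

Choose an orthonormal basis $\epsilon_1,\dots,\epsilon_n$ of $\R^n$ with $df(u)\epsilon_a\in\cD_y^{v_a}$. Since $dE_{y,r}(0)e_i=r^{w_i}Y_i(y)$, we have
$|dE_{y,r}(0)^{-1}df(u)\epsilon_a|\le Cr^{-v_a}$. Together with \eqref{eq:ballbox}, this gives a constant $C_0$ such that
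\begin{equation}\label{eq:unif}
E_{y,r}(\Bx)\subset D_{y,C_0r},\qquad
\big|T^{-1}\der_yE(\delta_rz,y)\,df(u)\epsilon_a\big|\le C_0r^{-v_a}
\end{equation}
for all $z\in\Bx$, all $a$ and all $0<r<1/C_0$. The constant depends on $u$. Splitting $A$ into countably many sets, we may assume that it does not.

\smallskip
\emph{Step 2: polynomial approximation.}
There is an integrable function $G\ge1$ on $U$ with the following property. On each small cube $I\subset U$, of center $u_0$ and side $2\ell$,
some polynomial $P$ of degree at most $\kappa$ satisfies
\begin{equation}\label{eq:defr}
|f-P|+\ell\,\|df-dP\|\le r^s,\qquad\text{where } r^s=\ell^\kappa\Big(\frac1{|I|}\int_IG\Big)^{1/p}.
\end{equation}
In the H\"older case this is Taylor's formula, with $G$ constant and $p=n$. In the Sobolev case it is the Sobolev-Poincar\'e inequality, with
$G=C(1+|\nabla^\kappa f|^p)$. In both cases $\kappa p>n$, so $r\to0$ uniformly as $\ell\to0$. Furthermore,
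\begin{equation}\label{eq:rl}
\ell\le r^{s/\kappa}\qquad\text{and}\qquad r^{ns/\kappa}\le\int_IG.
\end{equation}
On $[-1,1]^n\times\Bx$ we define
\[
F(\xi,z)=E\big(\delta_rz,f(u_0+\ell\xi)\big).
\]
Replace $E$ by its Taylor polynomial at $(0,f(u_0))$, of a fixed degree $\nu\ge\max\{s,\kappa\}$, and then replace $f$ by $P$. In the $C^1$ norm the first
replacement costs $C(r+\ell)^{\nu+1}$ and the second costs $Cr^s$. So $F$ is within $\ep=Cr^s$, in $C^1$, of a polynomial map of bounded degree.

\smallskip
\emph{Step 3: counting balls.}
Let $S$ be the set of $(\xi,z)$ with $u_0+\ell\xi\in A$. At a point of $S$ we have $\der_zF=T$. By the Cauchy-Binet formula,
$\det(dF\,dF^t+\ep^2\Id)$ equals $(\det T)^2$ times the sum of the squares of the $m\times m$ minors of
\[
\big(\,T^{-1}\der_\xi F\,\epsilon_1\ \big|\ \cdots\ \big|\ T^{-1}\der_\xi F\,\epsilon_n\ \big|\ \Id\ \big|\ \ep T^{-1}\big).
\]
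By \eqref{eq:unif} and \eqref{eq:rl}, the $a$-th column has norm at most $C_0r^{s/\kappa-v_a}$ for $a\le n$. The other columns are bounded by \eqref{eq:detT}.
Each minor is therefore at most
\[
C\prod_a\max\{1,r^{s/\kappa-v_a}\}=Cr^{ns/\kappa-N_\kappa},
\]
and Lemma~\ref{lem:sard} gives $\cL^m(F(S))\le Cr^{Q+ns/\kappa-N_\kappa}$.

If points $y\in f(A\cap I)$ have mutual distances greater than $2C_0r$, the sets $E_{y,r}(\Bx)$ are disjoint by \eqref{eq:unif}. They are contained in $F(S)$,
and each has volume at least $r^Q/C$. Taking a maximal family of such points, we cover $f(A\cap I)$ by at most $Cr^{ns/\kappa-N_\kappa}$ balls of radius $2C_0r$.
By \eqref{eq:rl}, the $N_\kappa$-th powers of their radii add up to at most $C\int_IG$.

Any open set $O$ with $A\subset O\subset U$ is a union of arbitrarily small non-overlapping cubes. Hence $\cS^{N_\kappa}(f(A))\le C\int_OG$, with $C$ independent
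of $O$. Since $A$ is null, the right-hand side can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
The statement is local, so we may assume that $\sigma$ is finite. By Propositions~\ref{pro:flat} and~\ref{pro:null}, it suffices to consider Borel sets
of $\kappa$-flat points of $\Sigma_v$. Let $x$ be such a point. In the parametrization $E_x\circ\Gamma$ we have $d\sigma=j(\xi)\,d\xi$, where $j$ is continuous and
$j(0)=|Z_1(x)\wedge\dots\wedge Z_n(x)|$.

(i) Here $N_\kappa=N$, and $|\xi|\le R$ implies $|\delta_r\xi|\le Rr^{s/\kappa}$ for $r\le1$. So $\Gamma_r\to L$ locally uniformly by Proposition~\ref{pro:blow}.
For $\varphi\in C_c(\R^m)$,
\[
r^{-N}\int\varphi\circ E_{x,r}^{-1}\,d\sigma=\int\varphi(\Gamma_r(\xi))\,j(\delta_r\xi)\,d\xi\longrightarrow j(0)\int\varphi(L\xi)\,d\xi,
\]
since only $\xi\in\Pi(\operatorname{supp}\varphi)$ contribute. By \eqref{eq:tau}, the limit measure is $|\omega|^{-1}\cL_W$, where $\omega=\pi_N\tau_\Sigma(x)$ and
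$W=L(\R^n)$. Lemmas~\ref{lem:dens} and~\ref{lem:diff} give \eqref{eq:area}.

(ii) Fix $R\ge1$. By Proposition~\ref{pro:blow} and \eqref{eq:T2}, for small $r$ the map $E_x\circ\Gamma$ sends the box
\[
\big\{\xi:\ |\xi_a|\le n^{-1}\min\{r^{v_a},Rr^{s/\kappa}\}\text{ for all } a\big\}
\]
into $D_{x,Cr}$, with $C$ independent of $R$. Since $v_1<s/\kappa$, the box has volume at least $n^{-n}Rr^{N_\kappa}$ for small $r$. As $R$ is arbitrary,
$r^{-N_\kappa}\sigma(D_{x,r})\to\infty$. The claim follows from Lemma~\ref{lem:diff}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $v$ satisfy $\sum_av_a<N$. If $\kappa\ge s/v_1$, then $\Sigma_v$ has $\sigma$-finite measure in dimension $\sum_av_a$ by \eqref{eq:area}, so it is $\cH^N$-null.
If $ns/(n+1)\le\kappa<s/v_1$, then $N_\kappa\le\sum_av_a+n(s/\kappa-1)\le N$, and Theorem~\ref{thm:sub}(ii) applies. This proves (a).
Statement (b) follows from (a) and Theorem~\ref{thm:sub}(i), because $\pi_N\tau_\Sigma=0$ where $d_\Sigma<N$.

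For optimality take $v=(1,\dots,1)$ and $\kappa<s$ in Theorem~\ref{thm:sharp}, which is proved below. Then $d_\Sigma\equiv n$ and $\dim_H\Sigma=ns/\kappa>n$,
so (b) fails for $N=n$. If $\kappa<ns/(n+1)$, the dimension exceeds $n+1$, and (a) fails for $N=n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Let $A'$ be the set of $t\in A_q$ for which $\gamma(t)$ lies in a given stratum. Its isolated points are countable, so they contribute to neither side of the formula.
Let $t\in A'$ be non-isolated and set $x=\gamma(t)$. For $w_i>q$, the function $c_1^i\circ\gamma$ is of class $C^{s-1}$ and vanishes on $A'$ near $t$ by \eqref{eq:vanish}.
Its Taylor polynomial of order $s-1$ at $t$ must then be zero. So $x$ is $s$-flat, and $\Gamma_r\to L$ locally uniformly by Proposition~\ref{pro:blow}.

Write $\gamma(t+h)=E_x\Gamma(\xi(h))$, so that $L\xi'(0)=\pi_q\dot\gamma(t)$. With $r=h^{1/q}$ we get
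\[
E_{x,r}^{-1}\gamma(t+h)=\Gamma_r\big(\xi(h)/h\big)\longrightarrow\pi_q\dot\gamma(t)\ne0\qquad\text{as } h\to0^+.
\]
By \eqref{eq:T2}, Lemma~\ref{lem:snow} applies with $\lambda(t)=\hat d_x(0,\pi_q\dot\gamma(t))$. Summing over the strata and over $q$ gives the formula.
The integrands are positive, so $\cH^\beta(\gamma(A))=0$ exactly when all the $\cH_\R^{\beta/q}(A\cap A_q)$ vanish. This gives the dimension.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $0<\lambda<1/2$ consider the Cantor set and the function
\[
K(\lambda)=\Big\{t=(1-\lambda)\sum_{j\ge0}t_j\lambda^j:\ t_j\in\{0,1\}\Big\},\qquad\psi(t)=\sum_{j\ge0}t_j\lambda^{\kappa j}.
\]
Looking at the first digit at which $t$ and $t'$ differ, we see that $|\psi(t)-\psi(t')|$ is comparable to $|t-t'|^\kappa$. Write $\kappa=k+\alpha$ with $0<\alpha\le1$.
Whitney's theorem \cite[Chapter VI]{St}, applied with all derivatives equal to zero, extends $\psi$ to a $C^{k,\alpha}$ function with $\psi'=0$ on $K(\lambda)$.

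Take $\lambda_j\uparrow1/2$, set $K_j=3j+K(\lambda_j)$ and $K=\bigcup_{j\ge1}K_j$, and glue the translated functions by cut-offs. We obtain
$\psi\in C^{k,\alpha}_{\rm loc}(\R)$ with $\psi'=0$ on $K$ and $|\psi(t)-\psi(t')|\ge c_j|t-t'|^\kappa$ on $K_j$. Let $\varphi\in C^\infty(\R)$ vanish exactly on the closed set $K$.

For $1\le q\le s$, equip $\R^4$ with the vector fields
\[
\der_1,\qquad x_1^{s-1}\der_2,\qquad\der_3,\qquad x_3^{q-1}\der_4,
\]
which have step $s$, and consider the curve
\[
\gamma_q(t)=\big(\varphi(t),\psi(t),0,t\big).
\]
The vector $\varphi'\der_1+\psi'\der_2$ always belongs to $\cD^1$, because $\psi'=0$ wherever $\varphi=0$. On $\{x_3=0\}$ the vector $\der_4$ belongs to
$\cD^q\setminus\cD^{q-1}$. So $\gamma_q$ has degree $q$ at every point.

A horizontal path of length $\ell$ starting on $\{x_3=0\}$ changes $x_4$ by at most $\ell^q$. One starting on $\{x_1=0\}$ changes $x_2$ by at most $\ell^s$. Hence
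\[
d(\gamma_q(t),\gamma_q(t'))\ge|t-t'|^{1/q}\ \text{ on }\R,\qquad
d(\gamma_q(t),\gamma_q(t'))\ge c_j^{1/s}|t-t'|^{\kappa/s}\ \text{ on } K_j.
\]
Push forward the Lebesgue measure of $[0,1]$, or the natural measure of $K_j$, and recall that $\dim_\R K_j\to1$. For every $0<\beta<\max\{q,s/\kappa\}$ we get a
probability measure on the curve that gives mass at most $Cr^\beta$ to all balls of radius $r\le1$.

Finally, let $M=\R^{4n}$ carry all the vector fields of the $n$ factors corresponding to $q=v_1,\dots,v_n$, and let $\Sigma$ be the product of the curves $\gamma_{v_a}$.
It is a connected embedded submanifold of smoothness $\kappa$. The spaces $\cD^j$ split as direct sums, so $\Sigma=\Sigma_v$. The projections onto the factors are
$1$-Lipschitz, so the products of the measures above and the mass distribution principle give $\dim_H\Sigma\ge N_\kappa$. The opposite inequality follows from
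Theorem~\ref{thm:sub}.
\end{proof}

We close with the curves of non-integer dimension mentioned in the Introduction. Equip $\R^2$ with $\der_1$ and $x_1^{s-1}\der_2$. Given $\beta\in[1,s]$, choose a
compact set $K\subset\R$ with $\dim_\R K=\beta/s$ and a smooth function $\varphi$ vanishing exactly on $K$. The smooth curve $t\mapsto(\varphi(t),t)$ has degree $s$ on
$K$ and degree $1$ elsewhere. By Theorem~\ref{thm:frac}, its Hausdorff dimension is $\beta$.

\begin{thebibliography}{99}

\bibitem{ABB} A. Agrachev, D. Barilari, U. Boscain, \emph{A comprehensive introduction to sub-Riemannian geometry}, Cambridge University Press, 2020.

\bibitem{Be} A. Bella\"iche, \emph{The tangent space in sub-Riemannian geometry}, in Sub-Riemannian geometry, Progr. Math. 144, Birkh\"auser, 1996.

\bibitem{CEM} F. Corni, F. Essebei, V. Magnani, \emph{A minimal regularity for the area formula in the Engel group}, arXiv:2602.00346.

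\bibitem{DM} S. Don, V. Magnani, \emph{Surface measure on, and the local geometry of, sub-Riemannian manifolds}, arXiv:2302.00040.

\bibitem{Fe} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{GJ1} R. Ghezzi, F. Jean, \emph{A new class of $(\mathcal H^k,1)$-rectifiable subsets of metric spaces}, arXiv:1109.3181.

\bibitem{GJ2} R. Ghezzi, F. Jean, \emph{Hausdorff volume in non equiregular sub-Riemannian manifolds}, arXiv:1501.05342.

\bibitem{Gr} M. Gromov, \emph{Carnot-Carath\'eodory spaces seen from within}, in Sub-Riemannian geometry, Progr. Math. 144, Birkh\"auser, 1996.

\bibitem{Je} F. Jean, \emph{Control of nonholonomic systems and sub-Riemannian geometry}, arXiv:1209.4387.

\bibitem{Ki} B. Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. 121 (1994).

\bibitem{KM} R. Korte, V. Magnani, \emph{Measure of curves in graded groups}, arXiv:1009.5304.

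\bibitem{LM} E. Le Donne, V. Magnani, \emph{Measure of submanifolds in the Engel group}, Rev. Mat. Iberoam. 26 (2010).

\bibitem{M1} V. Magnani, \emph{Blow-up estimates at horizontal points and applications}, arXiv:0807.4401.

\bibitem{M2} V. Magnani, \emph{On a measure-theoretic area formula}, Proc. Roy. Soc. Edinburgh Sect. A 145 (2015).

\bibitem{M3} V. Magnani, \emph{Towards a theory of area in homogeneous groups}, arXiv:1810.08094.

\bibitem{MTV} V. Magnani, J. T. Tyson, D. Vittone, \emph{On transversal submanifolds and their measure}, arXiv:1211.6607.

\bibitem{MV} V. Magnani, D. Vittone, \emph{An intrinsic measure for submanifolds in stratified groups}, J. Reine Angew. Math. 619 (2008).

\bibitem{MPV} R. Monti, A. Pigati, D. Vittone, \emph{On tangent cones to length minimizers in Carnot-Carath\'eodory spaces}, arXiv:1707.07990.

\bibitem{St} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

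\bibitem{Wh} H. Whitney, \emph{A function not constant on a connected set of critical points}, Duke Math. J. 1 (1935).

\bibitem{Yo} Y. Yomdin, \emph{The geometry of critical and near-critical values of differentiable mappings}, Math. Ann. 264 (1983).

\bibitem{YC} Y. Yomdin, G. Comte, \emph{Tame geometry with application in smooth analysis}, Lecture Notes in Math. 1834, Springer, 2004.

\end{thebibliography}

\end{document}
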